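\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\em Proof.}\ \ }
\newcommand{\QED}{\hfill$\Box$\bigskip}

\newtheorem{main}{Theorem}
\newtheorem{conj}[main]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf On finite generation of orbifold vertex algebras\\[2pt] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We settle the modular case of the Hilbert problem for simple vertex algebras. Let $V$ be a simple vertex algebra with a connected nonnegative grading over a field of characteristic $p$, and $G$ a finite group of automorphisms. We prove that $V^G$ is never strongly finitely generated, and so never $C_2$-cofinite, if $p$ divides $|G|$. For solvable $G$, and for every $G$ when $p=2$, we show that this is the only obstruction. The negative result extends to infinite groups containing an element of order $p$ and preserving a nondegenerate form. It has consequences for integral forms and for decoupling relations over $\C$.
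\end{abstract}

\section{Introduction}

This paper deals with the fixed point subalgebra $V^G$ of a vertex algebra $V$ over a field $\F$ of characteristic $p>0$. We call $V$ {\em connected} if it is graded as $V=\bigoplus_{n\geq0}V_n$ with $V_0=\F\1$. No conformal vector is required.

The Hilbert problem for vertex algebras asks whether $V^G$ inherits strong finite generation from $V$. Over $\C$ this fails for commutative $V$ \cite{D}. Linshaw proved it for reductive groups acting on $\beta\gamma$-systems and on generic affine vertex algebras \cite{L1}, \cite{L2}, and Miyamoto proved that $C_2$-cofiniteness passes to solvable orbifolds of simple vertex operator algebras of CFT type \cite{M}. Recently Riesen \cite{Ri} showed that both properties pass from any simple connected $V$ over $\C$ to $V^G$, for every finite $G$.

For commutative algebras the characteristic makes no difference: Noether \cite{No} proved finite generation for all finite groups, and Nagata \cite{Na} and Haboush \cite{H} for all reductive groups. Vertex algebras in characteristic $p$ and over $\Z$ arise in moonshine \cite{BR}, \cite{DG}, \cite{C}, and their modules and conformal blocks have been studied in \cite{DR}, \cite{LM}, \cite{G1}, \cite{G2}. But as far as we know, the analogue of Noether's theorem had not been decided for any simple $V$ when $p$ divides $|G|$. We show that it fails in every such case:

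\begin{main}\label{t1}
Let $V$ be a simple connected vertex algebra over a field of characteristic $p$, and $G$ a finite group of automorphisms of $V$.

(1) If $p$ divides $|G|$, then $V^G$ is not strongly finitely generated. In particular, it is not $C_2$-cofinite.

(2) Suppose that $G$ is solvable and $p$ does not divide $|G|$. If $V$ is strongly finitely generated, then so is $V^G$. If $V$ is $C_2$-cofinite, then so is $V^G$.
\end{main}

Since groups of odd order are solvable \cite{FT}, this is a complete answer for finite groups in characteristic $2$. The closest classical phenomenon is Richman's theorem that modular invariants of many copies of a representation need generators of unbounded degree \cite{R}.

The proof of (1) depends on twisted sectors that have no counterpart over $\C$. In characteristic $p$ the affine line has unramified Galois coverings $t\mapsto\prod_{\alpha\in A}(t-\alpha)$, one for each finite additive subgroup $A\subset\F$. Given an automorphism $g$ of order $p$ and a homomorphism $\rho:A\to\la g\ra$, we replace each field by all of its images under $A$ and take the $|A|$-th root of the resulting correlation function. This gives twisted correlation functions for an arbitrary $V$. As $\rho$ varies they produce at least $\dim_{\F_p}A$ independent functionals on $V^G$, whereas strong finite generation bounds this number independently of $A$.

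The use of coverings and images is familiar from orbifold theory \cite{DFMS}, \cite{BDM}. The additivity of a $p$-fold product modulo free orbits is the principle behind Smith theory and Steenrod's construction (see \cite{T}, \cite{Lo}). Part (2) adapts the partial translations and auxiliary fields of \cite{Ri}.

The argument for (1) makes little use of the finiteness of $G$, and it also gives:

\begin{main}\label{t2}
Let $V$ be a simple connected vertex algebra over a field of characteristic $p$, with every $V_n$ finite dimensional. Let $G$ be a group of automorphisms of $V$ preserving a nondegenerate bilinear form on each $V_n$. If $G$ contains an element of order $p$, then $V^G$ is not strongly finitely generated.
\end{main}

Over an algebraically closed field, every connected reductive group other than a torus contains an element of order $p$. So the theorem of Nagata and Haboush has no analogue either.

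We give two applications in characteristic zero. The fixed points of a nontrivial subgroup of the Monster on the self-dual integral form of the moonshine module are not strongly finitely generated over $\Z$. Also, the decoupling relations for orbifolds such as the $O(n)$-invariants of $n\geq3$ free bosons cannot be written over any finitely generated ring.

For finite groups one case remains, namely that of nonsolvable groups of order prime to an odd $p$. We have not been able to treat it, and we expect:

\begin{conj}
Theorem \ref{t1} (2) holds without the assumption that $G$ is solvable.
\end{conj}

The plan of the paper is as follows. Section 2 collects what we need about generators and correlation functions. In Section 3 we construct the twisted correlation functions and deduce Theorem \ref{t2}. Theorem \ref{t1} is proved in Section 4, and the applications are in Section 5.

\section{Basics}

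In this section we fix notation and record some facts that hold in every characteristic.

We use vertex algebras over a commutative ring as in \cite{B}, \cite{G1}. Write $Y(a,z)=\sum_m a_mz^{-m-1}$ and $D^{(n)}a=a_{-n-1}\1$. For homogeneous $a$ we have $a_mV_n\subset V_{n+\wt a-m-1}$. Subalgebras, ideals and automorphisms are always graded, and {\em simple} means that $0$ is the only proper ideal. We shall use the formulas
\begin{align}
[a_m,b_n]&=\sum_{i\geq0}\binom mi(a_ib)_{m+n-i},\label{comm}\\
(a_kb)_m&=\sum_{i\geq0}(-1)^i\binom ki\big(a_{k-i}b_{m+i}-(-1)^kb_{k+m-i}a_i\big).\label{iter}
\end{align}
For $\sigma=\sum_i a^i\otimes b^i\in V\otimes V$ we put $Y(\sigma,s)=\sum_iY(a^i,s)b^i$.

Let $V$ be a connected vertex algebra over a field $\F$, and $S$ a set of homogeneous vectors of positive weight. A {\em word} in $S$ is a vector
$$b^1_{-n_1}\cdots b^k_{-n_k}\1,\qquad b^i\in S,\ n_i\geq1,\ k\geq0.$$
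It has {\em length} $k$, {\em depth} $\sum n_i$ and {\em degree} $\sum\wt b^i$. The degree is at most the weight. The set $S$ {\em strongly generates} $V$ if the words span $V$.

Let $C_2(V)$ be the span of all $a_{-n}b$ with $n\geq2$. Let $C_1(V)$ be the span of $C_2(V)$ and all $a_{-1}b$ with $a,b$ homogeneous of positive weight. We say that $V$ is {\em $C_2$-cofinite} if $C_2(V)$ has finite codimension.

The next two lemmas are due to Li over $\C$ \cite{Li1}, \cite{Li2}. We include proofs to show that no division is needed.

\begin{lem}\label{filt}
Let $R$ be a subring of $\F$. Suppose that $a_ib$ is an $R$-linear combination of words in $S$ for all $a,b\in S$ and $i\geq0$. Let $F_d$ be the $R$-span of the words of degree at most $d$. If $u\in F_d$ and $v\in F_e$, then $u_mv\in F_{d+e}$ for all $m$, and $u_mv\in F_{d+e-1}$ for $m\geq0$.
\end{lem}

\pf We may take $u,v$ to be words, and we use induction on $d+e$. The case $u=\1$ is trivial. Let $u=a\in S$. Only the case $m\geq0$, $v=b_{-n}w$ needs proof. It follows from (\ref{comm}) and induction, since $a_ib\in F_{\wt a+\wt b-1}$ for $i\geq0$.

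If $u=a_{-k}u'$, then by (\ref{iter}) $u_mv$ is an integral combination of the vectors $a_{-k-i}u'_{m+i}v$ and $u'_{m-k-i}a_iv$ with $i\geq0$. The former are covered by induction. The latter lie in $F_{d+e-1}$ by the previous case and induction. \QED

Suppose that $S$ strongly generates $V$, and take $R=\F$. By Lemma \ref{filt}, (\ref{comm}) and (\ref{iter}), the product $u_{-1}v$ makes $\gr V=\bigoplus_dF_d/F_{d-1}$ a commutative associative algebra. The class of a word is the product of the classes of the vectors $b^i_{-n_i}\1$.

\begin{lem}\label{c1}
$V$ is strongly finitely generated if and only if $C_1(V)$ has finite codimension. In particular, a $C_2$-cofinite $V$ is strongly finitely generated.
\end{lem}

\pf Every word other than $\1$ and the elements of $S$ lies in $C_1(V)$. This proves one direction.

Conversely, suppose that $S$ spans $\bigoplus_{n>0}V_n$ modulo $C_1(V)$, and that words span all weight spaces below $V_w$. It is enough to show that $a_{-n}b$ is a combination of words when $n\geq1$, $a$ is a nonempty word, $b$ is homogeneous and $\wt a_{-n}b=w$. Write $a=c_{-k}a'$ with $c\in S$. By (\ref{iter}), $a_{-n}b$ is a combination of vectors $c_{-k-i}v$ with $\wt v<w$ and of vectors $a'_{-n-k-i}c_ib$. The latter vanish if $a'=\1$, so we conclude by induction on the length of $a$. \QED

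We now recall correlation functions. Let $f$ be a linear functional on $V$ that vanishes on all weight spaces except $V_w$. For homogeneous $a^1,\dots,a^n$ put $\Delta=\prod_{i<j}(z_i-z_j)^{\wt a^i+\wt a^j}$. By locality,
$$P=\Delta\cdot f\big(Y(a^1,z_1)\cdots Y(a^n,z_n)\1\big)$$
is a homogeneous polynomial of degree $w-\sum\wt a^i+\deg\Delta$. We write
$$\la a^1(z_1)\cdots a^n(z_n)\ra_f=P/\Delta$$
and extend multilinearly. These rational functions have the following standard properties (see \cite{FHL}; for the form of (C3) see also \cite[Section 3]{Ri}). They are consequences of the Jacobi identity over any ring.
\begin{enumerate}
\item[(C1)] The order of the factors $a^i(z_i)$ is irrelevant, and a factor $\1(z)$ can be omitted.
\item[(C2)] The Laurent expansion of $\la a(z+s)b(z)\cdots\ra_f$ at $s=0$ is
$$\sum_m\la(a_mb)(z)\cdots\ra_f\,s^{-m-1}.$$
\item[(C3)] The expansion of $\la a^1(t+y_1)\cdots a^k(t+y_k)b^1(z_1)\cdots b^l(z_l)\ra_f$ at $t=\infty$ is given by
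$$f\Big(Y\big(Y(a^1,y_1)\cdots Y(a^k,y_k)\1,t\big)Y(b^1,z_1)\cdots Y(b^l,z_l)\1\Big).$$
\end{enumerate}

Let $\varepsilon:V\to\F$ be the projection onto $V_0$, with $\varepsilon(\1)=1$. We drop the subscript $f$ when $f=\varepsilon$. These functions do not change if one automorphism is applied to all the $a^i$. They are also invariant under simultaneous translation of all the $z_i$, because $\varepsilon D^{(n)}=0$ for $n>0$. For homogeneous $u,v$ the series $\varepsilon(Y(u,t)v)$ is a multiple of $t^{-\wt u-\wt v}$. So (C3) gives
\begin{equation}\label{cluster}
\lim_{t\to\infty}\Big\la\prod_ia^i(t+y_i)\prod_jb^j(z_j)\Big\ra=\Big\la\prod_ia^i(y_i)\Big\ra\Big\la\prod_jb^j(z_j)\Big\ra,
\end{equation}
where the limit means the value of a rational function of $t$ at $\infty$.

Put
$$J(V)=\{a\in V\,|\,\la a(z_1)c(z_2)\ra=0\ \mbox{for all}\ c\in V\}.$$
Every function $\la a(z_1)\cdots\ra$ with $a\in J(V)$ vanishes, so $J(V)$ is a proper ideal by (C1) and (C2). It contains every proper ideal, since a proper ideal meets $V_0$ trivially. Thus $V$ is simple if and only if $J(V)=0$. In particular, simplicity is preserved by field extensions.

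If $a\notin J(V)$ is homogeneous, there is a homogeneous $c$ with $c_{K-1}a=\1$, where $K=\wt a+\wt c$. After changing the sign of $c$ if necessary, we can arrange $a_{K-1}c=\1$ instead.

The following lemma is known over $\C$ (cf. \cite{DM}).

\begin{lem}\label{dedekind}
Let $V$ be simple.

(1) If $0\neq\sigma\in V\otimes V$, then $Y(\sigma,s)\neq0$.

(2) Distinct automorphisms of $V$ are linearly independent.
\end{lem}

\pf (1) Let $\sigma=\sum a^i\otimes b^i$ and suppose that $Y(\sigma,s)=0$. By (C2),
$$\sum_i\la a^i(z_1)b^i(z_2)c(z_3)c'(z_4)\ra=0\qquad(c,c'\in V).$$
Moving $z_1$ and $z_3$ to infinity gives $\sum_i\la a^i(z_1)c(z_3)\ra\la b^i(z_2)c'(z_4)\ra=0$. As $J(V)=0$, the coefficients of the two-point functions are functionals that separate the points of $V$. Hence $\sigma=0$.

(2) Let $\sum\lambda_hh=0$ be a shortest relation, with all $\lambda_h\neq0$. It has at least two terms. Applying it to $Y(a,s)b$ and using (1), we get $\sum\lambda_h\,h\otimes h=0$. Fix $h_0$ in the relation. Then $\sum_{h\neq h_0}\lambda_h(h-h_0)\otimes h=0$. The elements $h\neq h_0$ in the relation are linearly independent, so each of them equals $h_0$, which is absurd. \QED

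\section{Twisted correlation functions}

The goal of this section is Theorem \ref{key}, from which all our negative results follow.

Let $\F$ be algebraically closed of characteristic $p$. Let $V$ be a connected vertex algebra over $\F$, not necessarily simple, and $g$ an automorphism with $g^p=1$. Fix a finite additive subgroup $A\subset\F$ of order $q$, and put
$$x(t)=t\prod_{0\neq\alpha\in A}(1-t/\alpha).$$
This is an additive polynomial, and $x(t)=t+O(t^2)$. A polynomial or rational function of $t$ that is invariant under translation by $A$ is a polynomial or rational function of $x(t)$.

For a homomorphism $\rho:A\to\la g\ra$ define
\begin{equation}\label{images}
\Phi_\rho\big(a^1(t_1)\cdots a^n(t_n)\big)=\Big\la\prod_{i=1}^n\prod_{\alpha\in A}\big(\rho(\alpha)a^i\big)(t_i-\alpha)\Big\ra .
\end{equation}
The $nq$ points are distinct, so (\ref{images}) is a well defined element of the ring
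$$\mathcal O_n=\F[t_1,\dots,t_n]\big[x(t_i-t_j)^{-1}\,\big|\,i<j\big].$$

\begin{prop}\label{twisted}
The function (\ref{images}) is the $q$-th power of a unique element $\la a^1(t_1)\cdots a^n(t_n)\ra_\rho$ of $\mathcal O_n$. These elements have the following properties.

(1) They are linear in each $a^i$, are invariant under simultaneous translation of the $t_i$, and satisfy (C1) and (C2).

(2) $\la a(t+\beta)\cdots\ra_\rho=\la(\rho(\beta)a)(t)\cdots\ra_\rho$ for $\beta\in A$.

(3) $\chi_\rho(a)=\la a(t)\ra_\rho$ is a constant, $\chi_\rho(\1)=1$, and
$$\lim_{t\to\infty}\la a(t)b^1(t_1)\cdots b^n(t_n)\ra_\rho=\chi_\rho(a)\la b^1(t_1)\cdots b^n(t_n)\ra_\rho.$$

(4) The restriction $\chi$ of $\chi_\rho$ to $V^g$ does not depend on $\rho$.
\end{prop}

\pf Fix $b^1,\dots,b^n\in V$. For a function $\varphi:A\to V$ put
$$\Psi(\varphi)=\Big\la\prod_{\alpha\in A}\big(\rho(\alpha)\varphi(\alpha)\big)(t-\alpha)\prod_{i=1}^n\prod_{\alpha\in A}\big(\rho(\alpha)b^i\big)(t_i-\alpha)\Big\ra.$$
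Let $\beta\in A$. Translate all points by $-\beta$ and apply $\rho(\beta)$ to all vectors. This does not change the function, and it permutes the factors belonging to each $b^i$. Therefore
\begin{equation}\label{orbit}
\Psi(\varphi)=\Psi\big(\varphi(\,\cdot-\beta)\big).
\end{equation}
Since $A$ is a $p$-group, the orbit under translation of any nonconstant function on $A$ has size divisible by $p$.

Expanding $\Phi_\rho((a_{(1)}+a_{(2)})(t)\cdots)$ gives the sum of $\Psi(\alpha\mapsto a_{(\kappa(\alpha))})$ over all functions $\kappa:A\to\{1,2\}$. By (\ref{orbit}) the nonconstant functions cancel. So $\Phi_\rho$ is additive in each argument. It is clearly multiplied by $\lambda^q$ when an argument is multiplied by $\lambda\in\F$.

Next consider $\Phi_\rho(a(t+s)b(t)\cdots)$. We place $\rho(\alpha)a$ at $t-\alpha+s_\alpha$, with independent variables $s_\alpha$. The resulting function is $\prod_\alpha s_\alpha^{-N}$ times a function regular where all $s_\alpha=0$, for some $N$. So we may apply (C2) to the $q$ pairs and then put every $s_\alpha=s$. The result is
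$$\sum_{m:A\to\Z}\Psi\big(\alpha\mapsto a_{m(\alpha)}b\big)\,s^{-\sum_\alpha(m(\alpha)+1)},$$
with finitely many nonzero terms for each power of $s$. Again the nonconstant functions $m$ cancel, and so
\begin{equation}\label{ope}
\Phi_\rho\big(a(t+s)b(t)\cdots\big)=\sum_{m\in\Z}\Phi_\rho\big((a_mb)(t)\cdots\big)s^{-q(m+1)}.
\end{equation}

Taking $b=\1$, we see that the Taylor series of $\Phi_\rho(a(t+s)\cdots)$ involves only powers of $s^q$. A rational function with this property is a function of $t^q$. Indeed, if $q>1$ its derivative vanishes, so it is a function of $t^p$, and we can repeat the argument in the variable $t^p$. Thus (\ref{images}) lies in $\F(t_1^q,\dots,t_n^q)$. As $\F$ is perfect, it has a unique $q$-th root in $\F(t_1,\dots,t_n)$. This root lies in $\mathcal O_n$ because $\mathcal O_n$ is integrally closed.

Taking $q$-th roots of the identities above proves (1). Replacing $\alpha$ by $\alpha+\beta$ in (\ref{images}) gives (2). Part (3) follows from translation invariance and (\ref{cluster}). Finally, $\rho$ does not appear in (\ref{images}) when the vectors are fixed by $g$, which gives (4). \QED

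Since $x(t)$ is a formal coordinate at $0$, we can define operators $u_{[j]}$ by
$$Y(u,t)=\sum_{j\in\Z}u_{[j]}\,x(t)^{-j-1}.$$
Then $u_{[j]}$ is $u_j$ plus a linear combination, finite on each vector, of the $u_i$ with $i>j$. For $u\in V^g$ and $n\geq1$ put
$$\tilde u_{-n}=u_{[-n]}-\delta_{n,1}\chi(u).$$
These operators depend on $A$ but not on $\rho$.

\begin{lem}\label{ward}
For $u\in V^g$, $c,v\in V$ and $n\geq1$,
$$\la c(t)\,(\tilde u_{-n}v)(0)\ra_\rho=\sum_{i\geq0}(-1)^{i+1}\binom{n+i-1}{i}x(t)^{-n-i}\la(u_{[i]}c)(t)\,v(0)\ra_\rho .$$
\end{lem}

\pf By Proposition \ref{twisted} (2), $E=\la u(y)c(t)v(0)\ra_\rho$ is a rational function of $X=x(y)$ with coefficients in $\F(t)$. Its only poles are $X=0$ and $X=x(t)$. Note that $X-x(t)=x(y-t)$. So (C2) gives the polar parts, and Proposition \ref{twisted} (3) gives the value at infinity:
\begin{align*}
E=\chi(u)\la c(t)v(0)\ra_\rho&+\sum_{i\geq0}\la c(t)(u_{[i]}v)(0)\ra_\rho X^{-i-1}\\
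&+\sum_{i\geq0}\la(u_{[i]}c)(t)v(0)\ra_\rho\big(X-x(t)\big)^{-i-1}.
\end{align*}
By (C2), the coefficient of $X^{n-1}$ in the expansion of $E$ at $X=0$ is $\la c(t)(u_{[-n]}v)(0)\ra_\rho$. Comparing coefficients gives the formula. \QED

\begin{thm}\label{key}
Let $V$ be a connected vertex algebra over any field of characteristic $p$, and $g$ an automorphism with $g^p=1$. Let $\tau\in V_k\otimes V_l$ be fixed by $g\otimes g$, and put $\tau'=(g\otimes1)\tau-\tau$. Suppose that some coefficient of $Y(\tau',s)$ does not lie in $J(V)$. Then no strongly finitely generated subalgebra $U$ of $V^g$ contains all the coefficients of $Y(\tau,s)$.
\end{thm}

\pf We may assume that $\F$ is algebraically closed. Let $w_0\notin J(V)$ be a coefficient of $Y(\tau',s)$. It is homogeneous, and it lies in $V^g$ because $g\otimes g$ fixes $\tau'$. Choose a homogeneous $c$ with $c_{K-1}w_0=\1$, where $K=\wt c+\wt w_0$.

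Suppose that $U$ exists and is strongly generated by a set $S$ with $d$ elements. Choose $A\subset\F$ with an $\F_p$-basis $\beta_1,\dots,\beta_r$, where
$$r>(d+1)^K.$$

Let $w\in V^g$. By Proposition \ref{twisted}, the function $\la c(t)w(0)\ra_\rho=\la w(-t)c(0)\ra_\rho$ is invariant under $A$, has poles only in $A$ and is finite at infinity. So it is a polynomial in $x(t)^{-1}$. Define a linear functional on $V^g$ by
$$\psi_\rho(w)=\mbox{the coefficient of $x(t)^{-K}$ in }\la c(t)w(0)\ra_\rho .$$
By (C2), the expansion of $\la c(t)w_0(0)\ra_\rho$ at $t=0$ begins with $t^{-K}$. Hence
\begin{equation}\label{one}
\psi_\rho(w_0)=1\quad\mbox{for every }\rho.
\end{equation}

We first bound the span of the restrictions $\psi_\rho|_U$. Consider the modified words
$$w=\tilde u^1_{-n_1}\cdots\tilde u^m_{-n_m}\1,\qquad u^i\in S,\ n_i\geq1.$$
Each of them differs from the corresponding word by vectors of $U$ of smaller weight. So they span $U$, and they do not depend on $\rho$. By Lemma \ref{ward} and induction on $m$,
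$$\la c'(t)w(0)\ra_\rho\in x(t)^{-(n_1+\cdots+n_m)}\,\F[x(t)^{-1}]\qquad\mbox{for all }c'\in V.$$
Thus every $\psi_\rho$ vanishes on the modified words of depth greater than $K$. There are $(d+1)^K$ modified words of depth at most $K$. So the $\psi_\rho|_U$ span a space of dimension at most $(d+1)^K$.

We now produce $r$ independent ones. Let $\sigma=\sum a^i\otimes b^i$ be fixed by $g\otimes g$, and put
$$E_\rho(\sigma)=\sum_i\la c(t)a^i(s)b^i(0)\ra_\rho .$$
Translating $t$ by $\beta\in A$ has the same effect as translating both $s$ and $0$ by $-\beta$. This replaces $\sigma$ by $(\rho(-\beta)\otimes\rho(-\beta))\sigma=\sigma$. Therefore, with $X=x(t)$,
$$E_\rho(\sigma)\in\F[s,X]\big[x(s)^{-1},X^{-1},(X-x(s))^{-1}\big].$$
Let $R_\rho(\sigma;s)\in\F(s)$ be the coefficient of $X^{-K}$ in the expansion of $E_\rho(\sigma)$ at $X=\infty$.

Whether we expand first at $X=\infty$ or first at $s=0$, the factor $(X-x(s))^{-1}$ becomes $\sum_{n\geq0}x(s)^nX^{-n-1}$. So the two double expansions of $E_\rho(\sigma)$ have the same coefficients, and (C2) shows that
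\begin{equation}\label{expansion}
\mbox{the Laurent series of $R_\rho(\sigma;s)$ at $s=0$ is }\psi_\rho\big(Y(\sigma,s)\big).
\end{equation}
Also, by Proposition \ref{twisted} (2),
\begin{equation}\label{shift}
R_\rho(\sigma;s+\beta)=R_\rho\big((\rho(\beta)\otimes1)\sigma;s\big)\qquad(\beta\in A).
\end{equation}

Define $\rho_1,\dots,\rho_r$ by $\rho_i(\beta_i)=g$ and $\rho_i(\beta_j)=1$ for $j\neq i$. Suppose that $\sum_i\lambda_i\psi_{\rho_i}$ vanishes on $U$. Since $Y(\tau,s)\in U((s))$, it follows from (\ref{expansion}) that
$$\sum_i\lambda_iR_{\rho_i}(\tau;s)=0$$
as a rational function. Replace $s$ by $s+\beta_j$ and subtract. By (\ref{shift}) only the $j$-th term survives, and we obtain $\lambda_jR_{\rho_j}(\tau';s)=0$. But $R_{\rho_j}(\tau';s)\neq0$ by (\ref{expansion}) and (\ref{one}). So every $\lambda_j=0$. Hence $r\leq(d+1)^K$, a contradiction. \QED

\noindent{\bf Proof of Theorem \ref{t2}.} Let $g\in G$ have order $p$, and choose $n$ such that $g$ acts nontrivially on $V_n$. Let $\tau=\sum e_i\otimes e^i\in V_n\otimes V_n$, where $\{e_i\}$ and $\{e^i\}$ are dual bases for the invariant form. Then $\tau$ is $G$-invariant, so $Y(\tau,s)\in V^G((s))$. Moreover $\tau'=\sum(g-1)e_i\otimes e^i\neq0$, so $Y(\tau',s)\neq0$ by Lemma \ref{dedekind} (1). As $J(V)=0$, Theorem \ref{key} applies with $U=V^G$. \QED

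\section{Finite groups}

We now turn to Theorem \ref{t1}. Part (1) is contained in the following statement, which we shall need again in Section 5.

\begin{prop}\label{trace}
Let $V$ be a simple connected vertex algebra over a field of characteristic $p$, and $G$ a finite group of automorphisms of order divisible by $p$. Let $U$ be a subalgebra of $V^G$ containing $\sum_{h\in G}hv$ for every $v\in V$. Then $U$ is not strongly finitely generated.
\end{prop}

\pf Let $g\in G$ have order $p$. By Lemma \ref{dedekind} (2), the operator $\sum_{h\in G}(g-1)h\otimes h$ on $V\otimes V$ is nonzero. Choose homogeneous $a,b$ such that it does not kill $a\otimes b$, and put $\tau=\sum_hha\otimes hb$. Then $\tau$ is $G$-invariant and $\tau'\neq0$. The coefficients $\sum_hh(a_mb)$ of $Y(\tau,s)$ lie in $U$. Now apply Lemma \ref{dedekind} (1) and Theorem \ref{key}. \QED

\begin{rem}
{\em Every finite group $G$ acts faithfully on a simple $C_2$-cofinite vertex algebra in characteristic $p$. Let $M$ be the Heisenberg vertex algebra on $\F G$, with $G$ as an orthonormal basis, and put $V=M/J(M)$ (cf. \cite{LM}). Then $V_1=\F G$ strongly generates $V$. For $a\in V_1$ the vector $a_{-1}^p\1$ is central in $M$, so it vanishes in $V$. Hence $V$ is $C_2$-cofinite. If $p$ divides $|G|$, then $V^G$ is not.}
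\end{rem}

For part (2) we begin with a cyclic group. The partial translations and the pairs of auxiliary fields in the next proof are taken from \cite{Ri}. For a cyclic group the differential equations used there can be replaced by a count of degrees, which works in every characteristic.

\begin{prop}\label{cyclic}
Let $V$ be a simple, connected, strongly finitely generated vertex algebra over an algebraically closed field of characteristic $p$. Let $g$ be an automorphism of prime order $\ell\neq p$. Then $U=V^g$ is simple and strongly finitely generated. If $V$ is $C_2$-cofinite, then so is $U$.
\end{prop}

\pf Write $V=\bigoplus_{j\in\Z/\ell\Z}V^j$, where $g$ acts on $V^j$ as $\zeta^j$ for a primitive $\ell$-th root of unity $\zeta$. We choose $\zeta$ so that $V^1\neq0$, and we call $j$ the {\em charge} of $V^j$. The two-point functions pair $V^j$ only with $V^{-j}$. So $J(U)=0$, and there are homogeneous $e\in V^1$ and $e'\in V^{-1}$ with $e_{K-1}e'=\1$, where $K=\wt e+\wt e'$.

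Let $S$ be a finite set of homogeneous eigenvectors of $g$ that strongly generates $V$. Call a word in $S$ {\em short} if it has charge $0$ and length between $1$ and $\ell$. We claim that every short word of sufficiently large weight $w$ lies in $C_2(U)$.

Fix $b^1,\dots,b^k\in S$ with $k\leq\ell$ and total charge $0$. There are finitely many choices. Let $f$ be a functional on $U_w$ that vanishes on $C_2(U)\cap U_w$, extended by zero to the other weights and charges. Then $f(u_{-m}v)=0$ for $u\in U$, $v\in V$ and $m\geq2$. Let $a^1,\dots,a^n$ consist of $b^1,\dots,b^k$, of $\ell$ copies of $e$ and of $\ell$ copies of $e'$. Put
$$P=\Delta\cdot\la a^1(z_1)\cdots a^n(z_n)\ra_f,\qquad\delta=\deg\Delta.$$

Let $I\subset\{1,\dots,n\}$ be a subset of total charge $0$, and $1_I\in\F^n$ its indicator vector. The product of the fields indexed by $I$, applied to $\1$, has coefficients in $U$. So by (C3) the correlation function is finite at infinity along the direction $1_I$. Thus $P(z+t1_I)$ has degree at most $\delta$ in $t$.

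These vectors $1_I$ span $\F^n$. To see this, work modulo their span. The subsets $\{e,e'\}$ show that the basis vectors of all copies of $e$ have the same image $v$, and that those of $e'$ have image $-v$. The subset consisting of all copies of $e$ gives $\ell v=0$, so $v=0$. Finally, each $b^i$ together with fewer than $\ell$ copies of $e$ has charge $0$, so its basis vector also has image $0$.

Using a basis of such vectors as coordinate directions, we get $\deg P\leq n\delta$. But $P$ is homogeneous of degree $w-\sum\wt a^i+\delta$. So $P=0$ when $w$ exceeds a bound independent of $f$. By (C1), (C2) and $e_{K-1}e'=\1$ we can remove the auxiliary pairs, which gives $\la b^1(z_1)\cdots b^k(z_k)\ra_f=0$. Thus $f$ kills every word $b^1_{-n_1}\cdots b^k_{-n_k}\1$. This proves the claim.

Now use the filtration of Lemma \ref{filt}. The algebra $\gr U=(\gr V)^g$ is spanned by the classes of the words of charge $0$. Any sequence of more than $\ell$ elements of $\Z/\ell\Z$ has a proper nonempty subsequence with sum $0$. Hence $\gr U$ is generated by the classes of the short words. By induction on the degree, $U$ is spanned by $\1$, the short words and $C_1(U)$. By the claim and Lemma \ref{c1}, $U$ is strongly finitely generated.

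Suppose that $V$ is $C_2$-cofinite, and let $b\in S$. For a large power $N$ of $p$ we have $b_{-1}^N\1\in C_2(V)$. Lemma \ref{filt} shows that $C_2(V)\cap V_w\subset F_{w-1}$. So the class of $b$ in $\gr V$ has $N$-th power zero. The operator $\sum_jt^jD^{(j)}$ induces an algebra homomorphism $\gr V\to(\gr V)[[t]]$. Hence the class of every $b_{-j-1}\1$ also has $N$-th power zero, and the class of every short word is nilpotent.

By (\ref{comm}), $\gr C_2(U)$ is an ideal of $\gr U$. By the claim, the quotient is generated by finitely many nilpotent elements. So it is finite dimensional, and $U$ is $C_2$-cofinite. \QED

\noindent{\bf Proof of Theorem \ref{t1}.} Part (1) follows from Proposition \ref{trace} and Lemma \ref{c1}. In part (2), both properties are conditions on codimension by Lemma \ref{c1}, so we may assume that $\F$ is algebraically closed. Choose a series $1=G_0\subset G_1\subset\cdots\subset G_m=G$ in which $G_i$ is normal of prime index in $G_{i+1}$. The group $G_{i+1}/G_i$ acts on $V^{G_i}$ with fixed points $V^{G_{i+1}}$. At each step where this action is nontrivial we apply Proposition \ref{cyclic}. \QED

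\section{Integral forms and decoupling relations}

In this section we reduce modulo $p$ to obtain two results in characteristic zero.

Carnahan \cite{C} constructed an integral form $V^\natural_\Z$ of the moonshine module that is stable under the Monster and is self-dual for the invariant bilinear form. A vertex algebra over $\Z$ is strongly finitely generated if it is spanned over $\Z$ by the words in a finite set.

\begin{coro}
For every nontrivial subgroup $G$ of the Monster, $(V^\natural_\Z)^G$ is not strongly finitely generated over $\Z$.
\end{coro}

\pf Let $p$ divide $|G|$, and put $V=V^\natural_\Z/pV^\natural_\Z$. The operator $L(1)^i/i!$ is adjoint to $D^{(i)}$, so it preserves the self-dual lattice $V^\natural_\Z$. By invariance of the form,
$$(c,v)=\pm\sum_{i\geq0}\varepsilon\Big(\Big(\frac{L(1)^i}{i!}c\Big)_{2\wt c-i-1}v\Big)$$
for homogeneous $c$. So $J(V)$ lies in the radical of the form modulo $p$, which is zero. Thus $V$ is simple.

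A finite subgroup of $GL_n(\Z)$ that is trivial modulo $p$ is a $p$-group. As the Monster is simple and is not a $p$-group, it acts faithfully on $V$. The image of $(V^\natural_\Z)^G$ in $V$ is a subalgebra of $V^G$ containing every $\sum_{h\in G}hv$. By Proposition \ref{trace} it is not strongly finitely generated, and the same is then true of $(V^\natural_\Z)^G$. \QED

When an orbifold over $\C$ is strongly generated by a finite set $S$, the identities expressing its other natural generators through words in $S$ are called {\em decoupling relations}. Our last result says that their coefficients cannot all be kept in a finitely generated ring.

\begin{thm}\label{decouple}
Let $V$ be a simple, connected, strongly finitely generated vertex algebra over $\C$. Let $G$ be a group of automorphisms preserving a nondegenerate bilinear form on $V_n$, with dual bases $\{e_i\}$ and $\{e^i\}$. Suppose that some $g\in G$ acts unipotently on every weight space and nontrivially on $V_n$. Let $S$ be a finite set that strongly generates $V^G$. Then there is no finitely generated subring $R\subset\C$ such that all the vectors
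$$\sum_i(e_i)_me^i\qquad(m\in\Z)$$
are $R$-linear combinations of words in $S$.
\end{thm}

\pf Suppose that $R$ exists. Put $\tau=\sum e_i\otimes e^i$ and $\tau'=(g\otimes1)\tau-\tau\neq0$. By Lemma \ref{dedekind} (1), $Y(\tau',s)$ has a nonzero coefficient $w_0$. Choose a homogeneous $c$ with $c_{K-1}w_0=\1$, where $K=\wt c+\wt w_0$.

Let $B$ be a homogeneous basis of $V_1\oplus\cdots\oplus V_h$. We take $h\geq n$ so large that $B$ strongly generates $V$ and its span contains $S$, $w_0$ and $c$. After adjoining finitely many numbers to $R$ we may assume the following:
\begin{itemize}
\item both $B$ and $S$ satisfy the hypothesis of Lemma \ref{filt} over $R$;
\item $S$, $w_0$, $c$, the $e_i$ and the $e^i$ lie in $RB$, and $RB$ is stable under $g$;
\item $|B|!$ is invertible in $R$.
\end{itemize}
By Lemma \ref{filt}, the $R$-spans $V_R$ and $U_R$ of the words in $B$ and in $S$ are vertex algebras over $R$. We have $U_R\subset V_R$, and the weight zero part of $V_R$ is $R\1$.

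Let $\mathfrak m$ be a maximal ideal of $R$. The field $R/\mathfrak m$ is finite, of characteristic $p>|B|$. Then $\bar V=V_R/\mathfrak mV_R$ is a connected vertex algebra over this field. Since $(g-1)^p=0$ on $RB$, the automorphism of $\bar V$ induced by $g$ satisfies $g^p=1$. The relation $c_{K-1}w_0=\1$ shows that the image of $w_0$ is not in $J(\bar V)$. The image of $U_R$ is a strongly finitely generated subalgebra of $\bar V^g$, and it contains the coefficients of $Y(\tau,s)$. This contradicts Theorem \ref{key}. \QED

For example, let $\mathcal H(n)$ be the Heisenberg vertex algebra over $\C$ with orthonormal generators $a^1,\dots,a^n$. The orbifold $\mathcal H(n)^{O(n)}$ is strongly finitely generated \cite{L2}, and $O(n)$ contains a nontrivial unipotent element if $n\geq3$. Taking $R=\Z[1/N]$ in Theorem \ref{decouple} gives:

\begin{coro}
Let $n\geq3$, and let $S$ be any finite set that strongly generates $\mathcal H(n)^{O(n)}$. Suppose that each vector $\sum_ia^i_{-m}a^i_{-1}\1$, $m\geq1$, is written as a rational linear combination of words in $S$. Then infinitely many primes occur in the denominators.
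\end{coro}

\end{document}
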